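# Stochastic Rationality and Random Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of the pairwise choice behavior of a stochastically rational individual is sure to be explained by random utility, whatever the number of alternatives. The answer is all of it for Fechnerian models with unimodal errors, three quarters under strong stochastic transitivity, two thirds under interval transitivity, and one half under maximal rationality. None of these constants can be improved. The last three are instances of a formula that covers every ordinal axiom on pairwise choice probabilities. To evaluate it, we prove that the supremum of the fractional dimension of semiorders is 3. We also find a sharp divide under aggregation. A strongly transitive population is always within 1/12 of a random utility model. A maximally rational population can generate any data with probabilities in $[3/8,5/8]$, and no wider interval has this property.

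*JEL Classification*: D01, D11, D91.

## 1 Introduction

There are two classical ways of calling a random choice behavior rational. One asks that the choice probabilities be transitive in a suitable sense. The other asks that they come from a random utility model (RUM). How the two are related has been a central question since Block and Marschak (1960) and Marschak (1960).

Ok and Tserenjigmid (2023) give the first approach a revealed preference foundation. They call a stochastic choice function *maximally rational* when each of its threshold approximations maximizes a possibly incomplete preference. They argue that a RUM need not be rational, and they observe that maximally rational pairwise choices conform to a RUM when there are at most five alternatives. That observation rests on the triangle inequalities, which stop characterizing the RUM at six alternatives. For larger sets, examples show that the two approaches are not nested, but they do not tell us how far apart they can be.

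We measure the gap by the *random utility share* of the data. This is the largest fraction of the choices that can be attributed to a RUM, with the rest left unrestricted. Our main finding is the following table. Each entry is the exact infimum of the share over all finite sets of alternatives.

| Hypothesis on pairwise choices | Guaranteed share |
|---|---|
| Fechnerian model with unimodal errors | $1$ |
| Fechnerian model, or strong stochastic transitivity | $3/4$ |
| Interval stochastic transitivity | $2/3$ |
| Maximal rationality, or moderate or weak stochastic transitivity | $1/2$ |

The last three rows come from one principle (Section 3). Call an axiom *ordinal* if it is unaffected by increasing, symmetric transformations of the probabilities. An ordinal axiom that excludes cycles guarantees exactly the share $D/(2D-2)$, where $D$ is the supremum of the fractional dimensions of the revealed preferences it allows. The main work is to show that $D=3$ for strong transitivity. We also find that an ordinal axiom implies random utility if, and only if, each revealed preference it allows is the Pareto order of two utility functions.

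Section 4 turns to specific models and to populations. Every Fechnerian model with unimodal errors is a RUM, even if its error cannot be split into independent utility shocks. So is every strongly transitive behavior whose probabilities lie in $[1/5,4/5]$. Neither result has an analogue under moderate transitivity. Indeed, maximal rationality of individuals places no restriction at all on aggregate probabilities in $[3/8,5/8]$.

Our results concern pairwise choice only. They bound deviations from the RUM, but they do not provide a complete test of it.

**Related Literature.** The share is the maximal separation measure of Apesteguia and Ballester (2021), applied to the RUM. Shah et al. (2017) show that strong transitivity and random utility are not nested. They also note that moderate transitivity leaves a constant fraction of the probabilities unconstrained. Si (2026) describes the aggregates of transitive individuals as convex hulls, studies how these are nested with the RUM, and computes their sizes for up to five alternatives. Our bounds hold uniformly in the number of alternatives.

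The correspondence between transitivity axioms and families of orders is due to Roberts (1971) and Fishburn (1973). Fractional dimension was introduced by Brightwell and Scheinerman (1992), and Trotter and Winkler (1998) determined its supremum over interval orders. The entry $2/3$ rests on their theorem. Rabinovitch (1978) showed that semiorders have dimension at most 3. To our knowledge, the matching lower bound for their fractional dimension is new.

## 2 Rationality and Random Utility

Throughout, $X$ is a finite set with at least two elements. Its size is not fixed. A *ranking* is a strict linear order on $X$.

### 2.1 Stochastic Rationality

**Stochastic Choice Functions.** A *stochastic choice function* is a map $P:X\times X\to[0,1]$ with $P(x,y)+P(y,x)=1$. For distinct $x$ and $y$, $P(x,y)$ is the probability of choosing $x$ from $\{x,y\}$. We call $2P(x,y)-1$ the *margin* of $x$ over $y$.

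**Threshold Relations.** For $t\in[0,1)$, define
$$x\succ_t y\quad\text{iff}\quad 2P(x,y)-1>t .$$
These are the *threshold relations* of $P$. With $\lambda=(1-t)/(1+t)$, we have $x\succ_t y$ iff the $\lambda$-choice correspondence of Fishburn (1978) selects only $x$ from $\{x,y\}$. Hence $P$ is *maximally rational*, in the sense of Ok and Tserenjigmid (2023, Section 4.1), iff every $\succ_t$ is transitive.

The *coin-toss rule* $P_\succ$ of an asymmetric relation $\succ$ equals $1$ at $(x,y)$ if $x\succ y$, equals $0$ if $y\succ x$, and equals $\frac12$ otherwise. Comparing margins gives
$$P=\int_0^1P_{\succ_t}\,dt. \tag{1}$$
Since $X$ is finite, this is a finite convex combination.

**Transitivity Axioms.** Suppose that, whenever $P(x,y)\ge\frac12$ and $P(y,z)\ge\frac12$, the number $P(x,z)$ is at least $\frac12$. Then $P$ is *weakly transitive*. If $P(x,z)$ is at least the smaller of the two probabilities, $P$ is *moderately transitive*. If it is at least the larger, $P$ is *strongly transitive*. We say that $P$ is *interval transitive* if
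$$\max\{P(x,w),P(z,y)\}\ge\min\{P(x,y),P(z,w)\}\quad\text{for all }x,y,z,w .$$

A *link* is a nondecreasing $F:\mathbb R\to[0,1]$ with $F(s)+F(-s)=1$. It is *strict* if it is continuous, strictly increasing, and tends to 1 at infinity. A *Fechnerian model* has the form $P(x,y)=F(u(x)-u(y))$ for a link $F$ and a function $u:X\to\mathbb R$.

**Orders.** An irreflexive relation $\succ$ is an *interval order* if
$$x\succ y\ \text{ and }\ z\succ w\quad\text{imply}\quad x\succ w\ \text{ or }\ z\succ y. \tag{2}$$
It is a *semiorder* if, in addition, for every $w$,
$$x\succ y\succ z\quad\text{implies}\quad x\succ w\ \text{ or }\ w\succ z. \tag{3}$$
By Scott and Suppes (1958), $\succ$ is a semiorder iff there is a $u:X\to\mathbb R$ such that $x\succ y$ exactly when $u(x)>u(y)+1$.

The definitions show that the threshold relations are acyclic under weak transitivity, transitive under moderate transitivity, and interval orders under interval transitivity. The next fact is also classical.

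**Lemma 2.1.** *If $P$ is strongly transitive or Fechnerian, its threshold relations are semiorders.*

*Proof.* See Appendix.

### 2.2 The Random Utility Share

A *RUM* is a convex combination of the functions $P_>$, where $>$ ranges over the rankings.

**Definition.** The *random utility share* of $P$, denoted $r(P)$, is the largest $\alpha\in[0,1]$ such that
$$P=\alpha Q+(1-\alpha)R$$
for some RUM $Q$ and some stochastic choice function $R$.

Equivalently, $r(P)$ is the largest $\alpha$ such that $\alpha Q\le P$ pointwise for some RUM $Q$. The set of RUMs on $X$ is compact, so the maximum is attained and $r$ is upper semicontinuous. That set is also convex, so $r$ is concave. Clearly, $r(P)=1$ iff $P$ is a RUM.

## 3 The Random Utility Content of Rationality Axioms

### 3.1 The General Case

**Ordinal Theories.** A *recalibration* of $P$ is a function $\varphi\circ P$, where $\varphi$ is an increasing homeomorphism of $[0,1]$ with $\varphi(1-p)=1-\varphi(p)$. An *ordinal theory* is a nonempty class of stochastic choice functions, possibly on different sets, that is closed under recalibration.

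Recalibration leaves the family of threshold relations unchanged, so maximal rationality is an ordinal theory. So is each transitivity axiom above, and so is the class of Fechnerian models, with or without strict links.

**Fractional Dimension.** Let $\succ$ be acyclic. An *extension* of $\succ$ is a ranking that contains it. Two distinct alternatives are *unranked* if $\succ$ relates them in neither direction. Let $p(\succ)$ be the largest $p\le\frac12$ for which some random extension puts $x$ above $y$ with probability at least $p$, for every ordered unranked pair $(x,y)$. Put
$$d(\succ):=1/p(\succ)\in[2,\infty].$$
For a partial order that is not a ranking, $d(\succ)$ is its fractional dimension.

**Theorem 3.1.** *Let $\mathcal C$ be an ordinal theory. If some member of $\mathcal C$ has a cyclic threshold relation, then $\inf_{\mathcal C}r=0$. Otherwise,*
$$\inf_{P\in\mathcal C}r(P)=\frac{D}{2(D-1)},$$
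*where $D$ is the supremum of $d$ over the threshold relations of the members of $\mathcal C$. The right side is read as $\frac12$ when $D=\infty$.*

*Proof.* See Appendix.

The case of a full share has a simple behavioral description.

**Theorem 3.2.** *Every recalibration of $P$ is a RUM if, and only if, for each $t\in[0,1)$ there are injective utility functions $u_t$ and $v_t$ on $X$ such that*
$$x\succ_t y\quad\text{iff}\quad u_t(x)>u_t(y)\ \text{ and }\ v_t(x)>v_t(y).$$

*Proof.* See Appendix.

Thus the largest ordinal theory contained in the RUM is a strengthening of maximal rationality. It requires each threshold approximation to maximize a preference with two criteria. Such preferences can be recognized in polynomial time (Golumbic (1980)), so this theory is easy to test.

### 3.2 Stochastic Transitivity

To apply Theorem 3.1 to strong transitivity, we need the supremum of $d$ over semiorders.

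**Theorem 3.3.** *Every semiorder has fractional dimension at most 3. For all integers $N\ge2$ and $M\ge1$, there is a semiorder on $N2^M$ alternatives whose fractional dimension is at least*
$$\frac{3-2/N}{1+8/\sqrt M}.$$

*Proof.* See Appendix.

The example consists of $N$ tight clusters of alternatives, with consecutive clusters one just-noticeable difference apart. An extension can reverse the utility order within a cluster or across adjacent clusters. The proof shows that, at most scales of utility differences, each kind of reversal crowds out the other.

We can now state the main result.

**Theorem 3.4.** *The infimum of the random utility share equals*

*a. $3/4$ over the strongly transitive functions, and also over the Fechnerian models, with or without strict links;*

*b. $2/3$ over the interval transitive functions;*

*c. $1/2$ over the maximally rational functions, and also over the moderately transitive ones and over the weakly transitive ones.*

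*Proof.* See Appendix.

In the worst case, then, maximal rationality secures no more random utility than weak transitivity does. Since $r$ is concave, all of these guarantees also hold for the average behavior of any population whose members satisfy the axiom in question.

## 4 Applications

### 4.1 Fechnerian and Strongly Transitive Choice

In a Fechnerian model the error is attached to the comparison. The usual way of obtaining a RUM is to write this error as the difference of two i.i.d. utility shocks. That requires a nonnegative characteristic function, so it fails even for uniform errors. Unimodality is enough nonetheless.

**Theorem 4.1.** *A Fechnerian model whose link is concave on $[0,\infty)$ is a RUM. In particular, this holds when the link is the distribution function of a symmetric unimodal density.*

*Proof.* See Appendix.

The representing individual rounds utilities to a randomly placed grid of random mesh and breaks ties at random. The hypothesis cannot be weakened to allow two modes. Coin-toss rules of semiorders, which approach the bound $3/4$, are the Fechnerian models whose error is $\pm1$ with equal probabilities.

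Without any assumption on the link, we have the following.

**Theorem 4.2.** *Let $P$ be a convex combination of strongly transitive or Fechnerian functions.*

*a. $\frac15+\frac35P$ is a RUM.*

*b. There is a RUM $Q$ with $|P(x,y)-Q(x,y)|\le\frac1{12}$ for all $x,y\in X$.*

*Proof.* See Appendix.

If $P$ is strongly transitive with values in $[\frac15,\frac45]$, then $\frac53P-\frac13$ is a strongly transitive stochastic choice function. Applying part (a) to it gives:

**Corollary 4.3.** *Every strongly transitive function with values in $[\frac15,\frac45]$ is a RUM.*

We do not claim that the constants in Theorem 4.2 and Corollary 4.3 are optimal.

### 4.2 Moderate Utility Models

A *moderate utility model* (He and Natenzon (2024)) has the form
$$P(x,y)=F\!\left(\frac{u(x)-u(y)}{\rho(x,y)}\right),\qquad x\ne y,$$
where $\rho$ is a metric that measures the difficulty of a comparison. For a strict link, every such model is moderately transitive. In view of Theorem 4.1, one may hope that a well-behaved link would bring it closer to a RUM. It does not.

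**Proposition 4.4.** *Fix any strict link $F$, such as the logit or probit link. The infimum of the random utility share over the moderate utility models with link $F$ is $1/2$.*

*Proof.* See Appendix.

### 4.3 Aggregate Choice

Suppose we observe only the average choice probabilities of a population. By Theorem 4.2, strong transitivity of its members is about as restrictive as random utility. Maximal rationality behaves very differently.

**Theorem 4.5.** *Let $0<\varepsilon\le\frac12$. The following are equivalent:*

*a. On every finite set, every stochastic choice function with values in $[\frac12-\varepsilon,\frac12+\varepsilon]$ is a convex combination of maximally rational ones;*

*b. $\varepsilon\le\frac18$.*

*If "maximally rational" is replaced by "strongly transitive," then (a) fails for every $\varepsilon>0$.*

*Proof.* See Appendix.

So no pattern of aggregate majorities, however cyclic, can refute individual maximal rationality unless some majority exceeds 62.5 percent.

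**Remark.** Corollary 4.3 fails for maximal rationality with any interval $[\frac12-\varepsilon,\frac12+\varepsilon]$. The proof of Theorem 4.5 writes every function within $\varepsilon/4$ of $\frac12$ as an average of maximally rational functions within $\varepsilon$ of $\frac12$. By the last assertion of that theorem, not all of the former are RUMs, so neither are all of the latter.

## 5 Conclusion

The extent to which an ordinal rationality axiom implies random utility is determined by the fractional dimension of the preferences it allows. This yields exact guarantees for the classical transitivity axioms and for maximal rationality. The important boundary lies between strong and moderate transitivity. The former keeps both individuals and populations within $1/12$ of random utility, while the latter permits arbitrary aggregate behavior over a fixed range of probabilities.

The best constants in Theorem 4.2 remain unknown. It would also be useful to know which axioms guarantee a positive share when choices from larger menus are observed.

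## Appendix: Proofs

**Proof of Lemma 2.1.** If $P$ is strongly transitive, the relation $P(x,y)\ge\frac12$ is a complete preorder, and we let $>$ be a ranking that refines it. If $P$ is Fechnerian, we let $>$ refine the order given by $u$. In both cases,
$$x'\ge x\succ_t y\ge y'\quad\text{implies}\quad x'\succ_t y'.$$
In (2), we get $x\succ_t w$ if $x\ge z$, and $z\succ_t y$ otherwise. In (3), we get $x\succ_t w$ if $y\ge w$, and $w\succ_t z$ otherwise. ∎

**Proof of Theorem 3.1.** We first compute the share of a coin-toss rule. If $\alpha Q\le P_\succ$ with $\alpha>0$, every ranking used by $Q$ extends $\succ$. Hence $r(P_\succ)=0$ when $\succ$ has a cycle.

Suppose $\succ$ is acyclic and $Q$ uses only extensions. The remaining constraints are $\alpha\le1$ and $\alpha(1-Q(x,y))\le\frac12$ for all ordered unranked pairs. Therefore
$$r(P_\succ)=\frac1{2(1-p(\succ))}=\frac{d(\succ)}{2(d(\succ)-1)}. \tag{4}$$

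By (1) and concavity, $r(P)\ge\min_t r(P_{\succ_t})$. Conversely, fix $P\in\mathcal C$ and $t$. Since $P$ has finitely many values, we can recalibrate it so that the margins in $[0,t]$ are arbitrarily close to 0 and those above $t$ are arbitrarily close to 1. Thus $P_{\succ_t}$ is a limit of recalibrations of $P$, and upper semicontinuity gives $\inf_{\mathcal C}r\le r(P_{\succ_t})$.

It follows that $\inf_{\mathcal C}r$ is the infimum of $r(P_{\succ_t})$ over all $P\in\mathcal C$ and all $t$. The right side of (4) is decreasing in $d(\succ)$, which completes the proof. ∎

**Proof of Theorem 3.2.** If $\succ_t$ is the intersection of two rankings, then $P_{\succ_t}$ is the RUM that gives each of them weight $\frac12$. Recalibrations of $P$ have the same threshold relations as $P$, so (1) proves the "if" part.

Conversely, suppose all recalibrations of $P$ are RUMs, and write $\succ$ for $\succ_t$. As a limit of recalibrations, $P_\succ$ is a RUM. Every ranking it uses extends $\succ$. Hence $x\succ y\succ z$ gives $P_\succ(x,z)=1$, and $\succ$ is transitive. It remains to show that fractional dimension 2 forces dimension at most 2. This is a known fact about posets, which we prove for completeness.

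Take a ranking $>$ that has positive weight. Write $x\rhd y$ if $x>y$ and the pair is unranked. We claim that $\rhd$ is transitive. Otherwise $x\rhd y\rhd z$ and $x\succ z$ for some $x,y,z$. The event that $y$ is above $x$ is then contained in the event that $y$ is above $z$, and both have probability $\frac12$. Yet $>$ belongs to the second event and not the first, a contradiction.

Following Dushnik and Miller (1941), let $>'$ be the union of $\succ$ and the reverse of $\rhd$. This is a tournament and a union of two transitive relations. It has no 3-cycle, because two consecutive arcs of such a cycle would lie in the same transitive relation. So $>'$ is a ranking, and $\succ$ is the intersection of $>$ and $>'$. ∎

**Five Random Rankings.** The next two proofs use a common construction. Let $\succ$ be a semiorder with a Scott–Suppes representation $u$. Shrinking $u$ slightly and then perturbing it, we may assume that the fractional parts $f(x)$ of the numbers $u(x)$ are distinct. Put $k(x):=\lfloor u(x)\rfloor$, and let $J$ be uniform on $\{0,\dots,11\}$.

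A map $c:\mathbb Z\to\mathbb Z$ and a sign $\sigma$ define a random ranking: a larger value of $c(k(x)+J)$ ranks higher, and ties go to the larger value of $\sigma f(x)$.

For distinct $x,y$ with $m:=k(x)-k(y)\ge0$, put $s:=\operatorname{sign}(f(x)-f(y))$. The table lists the margin of $x$ over $y$. Each entry follows by considering $k(y)+J$ modulo 2, 3 or 4.

| | $c(k)$ | $\sigma$ | $m=0$ | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|---|---|---|
| $Q_1$ | $\lfloor k/2\rfloor$ | $+$ | $s$ | $\frac{1+s}2$ | $1$ | $1$ |
| $Q_2$ | $\lfloor k/3\rfloor$ | $+$ | $s$ | $\frac{1+2s}3$ | $\frac{2+s}3$ | $1$ |
| $Q_3$ | $k$ | $-$ | $-s$ | $1$ | $1$ | $1$ |
| $Q_4$ | $k+(-1)^k$ | $-$ | $-s$ | $0$ | $1$ | $1$ |
| $Q_5$ | $-2\lfloor k/4\rfloor-(k\bmod2)$ | $-$ | $-s$ | $-\frac12$ | $-\frac{1+s}2$ | $-1$ |
| $P_\succ$ | | | $0$ | $\frac{1+s}2$ | $1$ | $1$ |

**Proof of Theorem 3.3.** The upper bound is Rabinovitch's, and it can be read off the table. The RUM $\frac23Q_1+\frac13Q_3$ has margin 1 whenever $x\succ y$, and margin $\pm\frac13$ on unranked pairs. Hence $p(\succ)\ge\frac13$.

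For the lower bound, let $X:=\{1,\dots,N\}\times\{0,\dots,2^M-1\}$, and let $\succ$ be the semiorder represented by $u(i,a):=i+a2^{-M-1}$. Thus
$$(j,b)\succ(i,a)\quad\text{iff}\quad j\ge i+2,\ \text{ or }\ j=i+1\text{ and }b>a .$$

Start from $I_0:=\{0,\dots,2^M-1\}$, and let $I_{m+1}$ be the lower or upper half of $I_m$ with equal probabilities. Independently, draw $m$ uniformly from $\{0,\dots,M-1\}$. Put $I:=I_m$, and let $L$ and $R$ be its lower and upper halves. Finally, draw $a\in L$ and $b\in R$ uniformly and independently.

Fix an extension $>$ of $\succ$, and consider the events
$$E_i:\ (i,b)>(i+1,a)\quad(1\le i<N),\qquad F_i:\ (i,a)>(i,b)\quad(1\le i\le N).$$
Since $a<b$, each concerns an unranked pair. We will show that
$$\sum_{i\le N}\Pr(F_i)+2\sum_{i<N}\Pr(E_i)\le N\Big(1+\frac8{\sqrt M}\Big). \tag{5}$$
The law of $(a,b)$ does not depend on the extension. Averaging (5) over a random extension that attains $p(\succ)$ therefore gives $(3N-2)\,p(\succ)\le N(1+8/\sqrt M)$, which proves the theorem.

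For an interval $S\subseteq I_0$, define
$$U_i(S):=\{e\in S:(i,e)>(i+1,c)\text{ for some }c\in S\},$$
$$V_i(S):=\{e\in S:(i-1,c)>(i,e)\text{ for some }c\in S\},$$
with $U_N(S)=V_1(S)=\varnothing$. Let $\mu_i(S)$ and $\nu_i(S)$ be the proportions of $S$ that these sets occupy.

The sets $U_i(S)$ and $V_i(S)$ are disjoint, since otherwise a member of cluster $i-1$ would be above a member of cluster $i+1$. Hence
$$\mu_i(S)+\nu_i(S)\le1. \tag{6}$$
Moreover,
$$U_i(I)\supseteq U_i(L)\cup U_i(R)\quad\text{and}\quad V_i(I)\supseteq V_i(L)\cup V_i(R). \tag{7}$$
Write $\mu_i:=\mu_i(I)$ and $\nu_i:=\nu_i(I)$, and put
$$\eta_i:=\sum_{S\in\{L,R\}}\big(|\mu_i(S)-\mu_i|+|\nu_i(S)-\nu_i|\big).$$

*Claim 1. Conditionally on $I$, the left side of (5) is at most $N+2\sum_i\eta_i$.*

The event $E_i$ requires $b\in U_i(I)$ and $a\in V_{i+1}(I)$. By (7), these conditionally independent events have probabilities at most $2\mu_i-\mu_i(L)$ and $2\nu_{i+1}-\nu_{i+1}(R)$. Both probabilities are also at most 1, so
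$$\Pr(E_i\mid I)\le\mu_i\nu_{i+1}+|\mu_i(L)-\mu_i|+|\nu_{i+1}(R)-\nu_{i+1}|.$$

If $b\in U_i(R)$, then $(i,b)>(i+1,c)\succ(i,a)$ for some $c\in R$. If $a\in V_i(L)$, then $(i,b)\succ(i-1,c)>(i,a)$ for some $c\in L$. In either case $F_i$ fails. Hence
$$\Pr(F_i\mid I)\le(1-\mu_i)(1-\nu_i)+|\mu_i(R)-\mu_i|+|\nu_i(L)-\nu_i|.$$

Add these bounds and use $2\mu_i\nu_{i+1}\le\mu_i^2+\nu_{i+1}^2$. The claim follows because, by (6),
$$(1-\mu_i)(1-\nu_i)+\mu_i^2+\nu_i^2\le1-(\mu_i+\nu_i)+(\mu_i+\nu_i)^2\le1 .$$

*Claim 2. $\mathbb E\eta_i\le4/\sqrt M$.*

By (7), $Z_m:=1-\mu_i(I_m)$ is a submartingale with values in $[0,1]$. Therefore
$$\mathbb E(Z_{m+1}-Z_m)^2\le\mathbb EZ_{m+1}^2-\mathbb EZ_m^2 .$$
The right sides sum to at most 1. By the Cauchy–Schwarz inequality, the average of $\mathbb E|Z_{m+1}-Z_m|$ over $m=0,\dots,M-1$ is at most $1/\sqrt M$. The two terms of $\eta_i$ that involve $\mu_i$ have total expectation twice this average. The same argument applies to $\nu_i$.

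Claims 1 and 2 give (5). ∎

**Proof of Theorem 4.2.** By (1), Lemma 2.1 and convexity, it suffices to treat $P=P_\succ$ for a semiorder $\succ$.

For part (a), the margins of
$$\tfrac1{10}(2Q_1+3Q_2+2Q_3+Q_4+2Q_5)$$
in the four columns of the table are $0$, $\frac3{10}(1+s)$, $\frac35$ and $\frac35$. These are exactly $\frac35$ times the margins of $P_\succ$.

For part (b), the margins of
$$\tfrac1{12}(4Q_1+3Q_2+3Q_3+2Q_4)$$
are $\frac s6$, $\frac12+\frac s3$, $\frac{11+s}{12}$ and $1$. Each is within $\frac16$ of the corresponding margin of $P_\succ$, so the probabilities differ by at most $\frac1{12}$. ∎

**Proof of Theorem 3.4.** We compute $D$ in Theorem 3.1.

(a) Lemma 2.1 and Theorem 3.3 give $D\le3$. Let $u$ represent a semiorder $\succ$, and let $F$ be a strict link. The function $F(u(x)-u(y))$ belongs to each class in part (a), and its threshold relation at $t=2F(1)-1$ is $\succ$. So $D=3$ by Theorem 3.3.

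(b) The threshold relations are interval orders. Conversely, the coin-toss rule of an interval order is interval transitive. Indeed, if $P(x,y)=P(z,w)=1$, then (2) gives the required inequality. If $P(x,w)=P(z,y)=0$, then (2) gives $w\succ z$ or $y\succ x$, so the minimum is 0. In all other cases the maximum is at least $\frac12$ and the minimum is at most $\frac12$.

The fractional dimension of an interval order is at most 4 (Brightwell and Scheinerman (1992)) and can be arbitrarily close to 4 (Trotter and Winkler (1998)). Hence $D=4$.

(c) All three classes have acyclic threshold relations, and all contain the moderately transitive functions. If $\succ$ is a partial order with an extension $>$, then $\frac12P_\succ+\frac12P_>$ is moderately transitive, and its threshold relation at $t=\frac12$ is $\succ$.

Now take the standard example of Dushnik and Miller (1941) on $a_1,\dots,a_n,b_1,\dots,b_n$, whose only relations are $a_i\succ b_j$ for $i\ne j$. An extension puts $b_i$ above $a_i$ for at most one $i$, so $d(\succ)\ge n$. Hence $D=\infty$. ∎

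**Proof of Theorem 4.1.** We use the familiar device of a randomly shifted grid. For $h>0$, rank the alternatives by $\lfloor u(x)/h+\xi\rfloor$, where $\xi$ is uniform on $[0,1)$, and break ties by an independent uniformly random ranking. If $s=u(x)-u(y)\ge0$, the margin of $x$ over $y$ is $\min\{s/h,1\}$.

Put $G:=2F-1$. If $u$ is constant, a uniformly random ranking represents the model. Otherwise, let $0=h_0<h_1<\dots<h_m$ be the values of $|u(x)-u(y)|$. Let $a_j$ be the slope of the chord of $G$ over $[h_{j-1},h_j]$, and put $a_{m+1}:=0$. Concavity and monotonicity give $w_j:=(a_j-a_{j+1})h_j\ge0$. For every $s\in\{h_0,\dots,h_m\}$,
$$G(s)=\sum_{j=1}^m w_j\min\{s/h_j,1\}.$$
In particular, $\sum_jw_j=G(h_m)\le1$. Use the grid of mesh $h_j$ with probability $w_j$, and a uniformly random ranking with the remaining probability. ∎

**Proof of Proposition 4.4.** The lower bound follows from Theorem 3.4. For the upper bound, fix an integer $m>3$. We use the following standard consequence of the existence of expanders and the expander mixing lemma (Hoory, Linial and Wigderson (2006)). For some $\Delta$ and arbitrarily large $n$, there is a connected $\Delta$-regular bipartite graph with sides $A$ and $B$ of size $n$ such that
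$$\left|\frac{e(U,V)}{\Delta n}-\frac{|U||V|}{n^2}\right|\le\frac1{m^2}\quad\text{for all }U\subseteq A,\ V\subseteq B. \tag{8}$$
Here $e(U,V)$ counts the edges between $U$ and $V$.

Let $\rho$ be the graph metric on $X:=A\cup B$. Put $u:=z>0$ on $A$ and $u:=0$ on $B$. Let $(a,b)$ be uniform on $A\times B$, and let $(a',b')$ be a uniformly random edge.

Assume $n\ge m$. Cut any ranking into $m$ consecutive segments, each containing at most $2n/m$ members of $A$. Then $a$ and $b$ share a segment with probability at most $2/m$. The pairs whose $B$-member lies in a strictly higher segment form at most $m$ disjoint product sets. Applying (8) to these gives $\Pr(b>a)\le\Pr(b'>a')+3/m$.

Every RUM $Q$ therefore satisfies $\mathbb EQ(a,b)+\mathbb EQ(b',a')\ge1-3/m$, and so
$$r(P)\Big(1-\frac3m\Big)\le\mathbb E\,F\!\left(\frac z{\rho(a,b)}\right)+1-F(z).$$
As $n\to\infty$ with $\Delta$ fixed, $\rho(a,b)\to\infty$ in probability, so the expectation tends to $\frac12$. Now let $z\to\infty$ and then $m\to\infty$. ∎

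**Proof of Theorem 4.5.** *(b) implies (a).* Let $P$ have margins $g$ with $|g|\le\frac14$. For $S\subseteq X$, define $P_S$ by giving $x$ the margin $4g(x,y)$ over $y$ whenever $x\in S$, $y\notin S$ and $g(x,y)>0$. All other pairs are settled by a fair coin.

No threshold relation of $P_S$ contains a chain $x\succ_t y\succ_t z$, so $P_S$ is maximally rational. For a uniformly random $S$, the event that $x\in S$ and $y\notin S$ has probability $\frac14$. Hence $P$ is the average of the functions $P_S$.

*(a) implies (b).* Let $|X|=n$. As in Erdős and Moon (1965), choose independent uniform signs $T(x,y)=-T(y,x)$ for the pairs of distinct alternatives, and put $T(x,x):=0$. For large $n$, some outcome satisfies
$$\Big|\sum_{x\in U,\ y\in V,\ x>y}T(x,y)\Big|\le n^{7/4}\quad\text{for all rankings }>\text{ and all }U,V\subseteq X. \tag{9}$$
Indeed, there are $n!\,4^n$ conditions, and by Hoeffding's inequality each fails with probability at most $2e^{-n^{3/2}}$. Fix such a $T$, and define the linear functional
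$$\Phi(P):=\sum_{x,y}T(x,y)P(x,y).$$
Then $\Phi(\frac12+\varepsilon T)=\varepsilon n(n-1)$, while $\Phi(P_\succ)=\sum_{x\succ y}T(x,y)$. By (1), it suffices to show that, uniformly over partial orders $\succ$,
$$\sum_{x\succ y}T(x,y)\le\Big(\frac18+o(1)\Big)n^2. \tag{10}$$

Fix an integer $k$, a partial order $\succ$, and an extension $>$. Sample $k$ alternatives uniformly and independently. Call a pair $x\succ z$ *bridged* if $x\succ w\succ z$ for some sampled $w$.

A pair with $\theta n$ alternatives between its members is unbridged with probability $(1-\theta)^k$, and $\theta(1-\theta)^k\le1/k$. We can therefore fix the sample so that there are at most $n^3/k$ chains $x\succ y\succ z$ with $(x,z)$ unbridged.

Classify the alternatives according to whether they are above, below, or neither with respect to each sampled alternative. There are at most $3^k$ classes, and the bridged pairs form a union of products of classes. By (9), they contribute at most $9^kn^{7/4}$ to (10).

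The unbridged pairs contribute at most $e(H)$, the number of edges of the graph $H$ formed by the unbridged pairs $x\succ y$ with $T(x,y)=1$. This graph has at most $n^3/k$ triangles. By (9), its adjacency matrix $A$ satisfies
$$\sum_{U\times V}A\le\tfrac12|U||V|+n^{7/4}\quad\text{for all }U,V\subseteq X. \tag{11}$$

We finish with the standard regularity argument for Mantel's theorem in random graphs. The lemma of Frieze and Kannan (1999) gives a partition of $X$ into at most $K$ classes, with $K$ depending only on $k$, such that the matrix $\bar A$ of block averages of $A$ satisfies
$$\Big|\sum_{U\times V}(A-\bar A)\Big|\le n^2/k\quad\text{for all }U,V.$$
Put $W:=\min\{2\bar A,1\}$ entrywise. By (11), $\sum|\bar A-W/2|\le K^2n^{7/4}$. Hence, for large $n$,
$$\Big|\sum_{U\times V}(A-W/2)\Big|\le2n^2/k\quad\text{for all }U,V. \tag{12}$$

Write $\tau(B):=n^{-3}\sum_{x,y,z}B_{xy}B_{yz}B_{xz}$, so that $\tau(A)\le6/k$. By bilinearity, (12) remains true when the indicators of $U$ and $V$ are replaced by functions with values in $[0,1]$. Replacing the three factors one at a time gives $\tau(W/2)\le12/k$, that is, $\tau(W)\le96/k$.

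Let $w$ be the average entry of $W$. Since $W_{yz}W_{xz}\ge W_{yz}+W_{xz}-1$, the Cauchy–Schwarz inequality gives Goodman's bound $\tau(W)\ge2w^2-w$. It follows that $w\le\frac12+96/k$. By (12),
$$e(H)\le\Big(\frac w4+\frac1k\Big)n^2\le\Big(\frac18+\frac{25}k\Big)n^2 .$$
As $k$ is arbitrary, (10) follows.

*Strong transitivity.* If $\frac12+\varepsilon T$ were a convex combination of strongly transitive functions, Theorem 4.2 would make $\frac12+\frac35\varepsilon T$ a RUM. By (9), $\Phi\le n^{7/4}$ on all RUMs. We would then have $\frac35\varepsilon n(n-1)\le n^{7/4}$, which is false for large $n$. ∎
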